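\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
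\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eH}{e_{\rm H}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Bose gases with integrable interactions]{Bogoliubov spectrum of Bose gases with integrable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ trapped bosons with pair interaction $w/(N-1)$, in any dimension, and with a unique non-degenerate Hartree minimizer. We prove that the excitation spectrum converges to Bogoliubov's for every locally integrable $w$ which is bounded from below and vanishes at infinity. For a repulsive singularity at the origin, this is the whole range in which Hartree theory is defined. It includes cases where the Bogoliubov energy is $-\infty$ and cases where the Bogoliubov transformation is not implementable. We also give a necessary and sufficient condition for the ground state energy to equal the Hartree energy up to $O(1)$, and under this condition we obtain the convergence of eigenvalues and eigenvectors. For $w=|x|^{-s}$ in three dimensions, the range $s<3/2$ of Lewin, Nam, Serfaty and Solovej becomes $s<3$ for the excitation spectrum and, on the torus, $s<5/2$ for the energy. Both exponents are sharp.
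\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bogoliubov's theory \cite{Bog} describes the low-lying states of a Bose gas in terms of independent quasi-particles, whose energies are the frequencies of the small oscillations of the condensate. These frequencies make sense as soon as the interaction is locally integrable. The existing derivations in the mean-field regime need considerably more, and our aim is to close this gap.

The model is the Hamiltonian
\[
H_N=\sum_{i=1}^NT_{x_i}+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\]
on $\gH^N=\bigotimes_{\rm sym}^N\gH$, where $\gH=L^2(\Omega)$ and where $T$ and $w$ do not depend on $N$. We write $\lambda_1\le\lambda_2\le\cdots$ for the min-max values of an operator. To leading order $\lambda_1(H_N)$ is $N\eH$, with $\eH$ the minimum of the Hartree functional
\[
\cE_{\rm H}(u)=\ps{u,Tu}+\frac12\iint w(x-y)|u(x)|^2|u(y)|^2\dd x\dd y,\qquad\|u\|=1 .
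\]
The next order is governed by the Hessian of $\cE_{\rm H}$ at the minimizer $u_0$ and by its second quantization, the Bogoliubov Hamiltonian $\bH$.

The first derivations of the excitation spectrum are due to Seiringer \cite{Sei} and Grech and Seiringer \cite{GS}, for bounded $w$ of positive type. Lewin, Nam, Serfaty and Solovej \cite[Theorem 2.2]{LNSS} proved that
\begin{equation}\label{eq:LNSS}
\lambda_j(H_N)=N\eH+\lambda_j(\bH)+o(1)
\end{equation}
when the gas condenses on a non-degenerate minimizer. They impose two restrictions on the size of $w$, namely
\begin{equation}\label{eq:old}
w(x-y)\le C(T_x+T_y+1),\qquad\iint w(x-y)^2|u_0(x)|^2|u_0(y)|^2\dd x\dd y<\infty .
\end{equation}
Later works treat large volumes \cite{DN}, several minimizers \cite{NS} and higher orders in $1/N$ \cite{BPS}, always for interactions satisfying \eqref{eq:old}. Brooks and Seiringer \cite{BS} obtain the ground state energy of translation-invariant gases for form-bounded $w$, without the second condition. Strong short-distance correlations have been handled in the three-dimensional Gross--Pitaevskii regime \cite{BBCS,BSS,NT,RT}. There the potential is rescaled with $N$, and the proofs determine the ground state energy up to $o(1)$ along with the excitation spectrum.

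Our main result, Theorem~\ref{thm:main}, is that for trapped gases both conditions in \eqref{eq:old} can be replaced by $w\in L^1_{\rm loc}$. If $\xi_1\le\xi_2\le\cdots$ are Bogoliubov's quasi-particle energies, then at low energy
\[
\boxed{\ \sigma\big(H_N-\lambda_1(H_N)\big)\longrightarrow\Big\{\sum_kn_k\xi_k\ :\ n_k\in\{0,1,2,\dots\}\Big\},\ }
\]
with multiplicities. The expansion \eqref{eq:LNSS} itself is false in this generality. Theorem~\ref{thm:energy} says that it holds if and only if $w(x-y)u_0(x)u_0(y)$ is bounded as a functional on the form domain of $T_x+T_y$. In particular, the second condition in \eqref{eq:old} is superfluous in the abstract setting of \cite{LNSS}.

For a general integrable $w$ we have no formula for $\lambda_1(H_N)$ up to $o(1)$, and the number of excited particles predicted by Bogoliubov can be infinite. Our proof estimates neither quantity. We split $w$ into a part of finite rank and a part which is small in $L^1$ and contains the singularity. The latter goes into a reference Hamiltonian, for which a cluster expansion gives a large spectral gap and the analyticity of the energy in an external field. The rest of $H_N$ is a quadratic form in finitely many fluctuation fields. We deduce the equations of motion of the fields from the static response alone. In the limit they generate a Fock space, and the gap excludes any other degree of freedom.

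Several ingredients come from elsewhere. Space-time polymer expansions were used to prove gaps for lattice systems by Kennedy and Tasaki \cite{KT} and by Yarotsky \cite{Yar}, for relatively bounded perturbations. The self-consistent treatment of a finite-rank interaction is the approximating Hamiltonian method \cite{BogJr}, and limiting algebras of fluctuations go back to Goderis, Verbeure and Vets \cite{GVV}. The proof of Theorem~\ref{thm:energy} follows the scheme of \cite{LNSS}.

The results are stated in Section~\ref{sec:results} and applied to Riesz gases in Section~\ref{sec:appl}. Sections~\ref{sec:onebody}--\ref{sec:fields} contain the preliminary estimates, the cluster expansion and the study of the fluctuation fields. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

Throughout, $\bX$ is $\R^d$ or the torus $\R^d/\mathbb Z^d$, with $d\ge1$, and $\Omega\subset\bX$ is open. The operator $T\ge1$ is self-adjoint on $\gH=L^2(\Omega)$, the function $w$ is real, even and measurable on $\bX$, and $H_N$ is defined as a form sum. We write $\cQ(A)$ for the form domain of $A$, $\ps A_\Psi=\ps{\Psi,A\Psi}$, and $\dG(A)=\sum_iA_i$. Inner products are linear in the second variable.

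\subsection{Assumptions}

The first condition describes a trapped Schr\"odinger-type operator.

\medskip
\noindent(H1) (One-body operator). {\it There is a self-adjoint $T_0\ge0$ such that
\[
|e^{-tT}f|\le e^{-tT_0}|f|\qquad\text{for all }t>0,\ f\in\gH .
\]
Each $e^{-tT_0}$ is trace class with a bounded kernel, and $\sup_{t\le1}\|e^{-tT_0}\|_{L^\infty\to L^\infty}<\infty$. Multiplication by a function in $C_c^\infty(\bX)$ preserves $\cQ(T)$.}

\medskip
By the diamagnetic and Golden--Thompson inequalities, this holds for $(-i\nabla+\mathbf A)^2+V$ and for $\sqrt{1-\Delta}+V$ on $\R^d$, if $\mathbf A\in L^2_{\rm loc}$, $1\le V\in L^1_{\rm loc}$ and $V(x)/\log|x|\to\infty$ at infinity. It also holds for $1-\Delta$ on the torus, or on a bounded set with Dirichlet conditions.

\medskip
\noindent(H2) (Interaction). {\it The function $w$ belongs to $L^1_{\rm loc}(\bX)$ and is bounded from below. If $\bX=\R^d$, it tends to zero at infinity.}

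\medskip
\noindent(H3) (Hartree theory). {\it Up to a phase, $\cE_{\rm H}$ has a unique minimizer $u_0$, and there is $\eta>0$ such that
\[
q(z):=\ps{z,(h+K_1)z}+\re\ps{z\otimes z,K_2}\ge\eta\|z\|^2
\]
for all $z\in\cV:=\gH_+\cap\cQ(T)$.}

\medskip
Here $\gH_+=\{u_0\}^\perp$, $h=T+w*|u_0|^2-\mu_{\rm H}$ with $\mu_{\rm H}$ such that $\ps h_{u_0}=0$, and
\[
K_1(x,y)=u_0(x)w(x-y)\overline{u_0(y)},\qquad K_2(x,y)=u_0(x)w(x-y)u_0(y).
\]
The form $q$ is half the Hessian of $\cE_{\rm H}$. Thus (H3) is Assumption (A2) of \cite{LNSS} without its Hilbert--Schmidt condition. We set $P=|u_0\rangle\langle u_0|$ and $P^\perp=1-P$.

\subsection{The elementary excitations}\label{sec:elem}

Under (H1)--(H3) the function $u_0$ is bounded (Lemma~\ref{le:bounded}), so $q(z)-\ps T_z$ is a bounded form on $\gH_+$. Hence $(\cV,q)$ is a real Hilbert space, compactly embedded in $\gH$. On it the symplectic form $\im\ps{\cdot,\cdot}$ is represented by a compact, injective, antisymmetric operator. By the spectral theorem there are numbers $0<\xi_1\le\xi_2\le\cdots\to\infty$ and an orthogonal basis $(z_k^\pm)$ of $(\cV,q)$ such that, in the coordinates $z=\sum_k(\alpha_kz_k^++\beta_kz_k^-)$,
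\begin{equation}\label{eq:normal}
q(z)=\sum_k\xi_k(\alpha_k^2+\beta_k^2),\qquad\im\ps{z,z'}=\sum_k(\alpha_k\beta_k'-\beta_k\alpha_k').
\end{equation}
The \emph{symplectic eigenvalues} $\xi_k$ are Bogoliubov's quasi-particle energies. The eigenvalues of $\dG(\xi)$ are the finite sums $\sum n_k\xi_k$.

We shall use the following known fact, from \cite[Theorem A.1 and its proof]{LNSS}; see also \cite[Theorems 1 and 2]{NNS}.

\begin{proposition}[Quadratic Hamiltonians]\label{pro:quad}
Let $H$ be self-adjoint and let $K$ be a symmetric Hilbert--Schmidt kernel, with $\ps H_z+\re\ps{z\otimes z,K}\ge\eta\|z\|^2$ for some $\eta>0$. Then the second quantization of this form is bounded from below and has the form domain of $\dG(H)$. If $H$ has compact resolvent, a unitary Bogoliubov transformation turns it into a constant plus $\dG(\xi)$, where $\xi$ is the sequence of symplectic eigenvalues of the form.
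\end{proposition}

\subsection{Convergence of the excitation spectrum}

\begin{theorem}[Excitation spectrum]\label{thm:main}
Assume {\rm(H1)--(H3)}.

\smallskip
\noindent$(i)$ \emph{(Excitation energies).} For every $j\ge1$,
\[
\boxed{\lim_{N\to\infty}\big(\lambda_j(H_N)-\lambda_1(H_N)\big)=\lambda_j\big(\dG(\xi)\big).}
\]
In particular the ground state of $H_N$ is simple for large $N$, and the gap above it tends to $\xi_1$.

\smallskip
\noindent$(ii)$ \emph{(Fluctuations in the ground state).} Let $f\in C_c^\infty(\bX)$ be real. In the ground state of $H_N$, the random variable $N^{-1/2}\sum_if(x_i)$ minus its mean converges in law to a centered Gaussian of variance
\[
\sum_k\Big(\big(\re\ps{z_k^+,fu_0}\big)^2+\big(\re\ps{z_k^-,fu_0}\big)^2\Big).
\]
\end{theorem}

\begin{remark}
Integrability at the origin cannot be dropped. If $w$ is bounded from below and integrable in no neighborhood of $0$, then $\cE_{\rm H}\equiv+\infty$. Indeed, the autocorrelation of $\min(|u|^2,1)$ is continuous and positive at $0$.
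\end{remark}

\subsection{The ground state energy}

The second theorem needs no trap and no assumption on the heat kernel. We replace (H1) and (H2) by the next two conditions.

\medskip
\noindent(H4) (Interaction). {\it We have $w=w_1+w_2$ with $w_1,w_2$ even and
\[
-\alpha(T_x+T_y+C)\le w_1(x-y)\le C(T_x+T_y)
\]
for some $0<\alpha<1$. Either $w_2=0$, or else $0\le w_2\in L^1(\bX)$, $u_0\in L^\infty$ and $\cQ(T)\cap L^\infty$ is dense in $\cQ(T)$.}

\medskip
\noindent(H5) (Condensation). {\it If $\Psi_N$ is normalized and $\ps{H_N}_{\Psi_N}\le\lambda_1(H_N)+O(1)$, then $\ps{\dG(P^\perp)}_{\Psi_N}=o(N)$.}

\medskip
For $w_2=0$ these are Assumptions (A1) and (A3) of \cite{LNSS}. Both also follow from (H1)--(H3), by the results of Section~\ref{sec:onebody}.

Let $\cF_+$ be the Fock space over $\gH_+$ and let $U_N:\gH^N\to\cF_+^{\le N}$ be the unitary of \cite{LNSS}, whose inverse is $U_N^*\Phi=\sum_n((N-n)!)^{-1/2}a^*(u_0)^{N-n}\Phi_n$. The Bogoliubov Hamiltonian is the form
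\[
\ps\bH_\Phi=\ps{\dG(h+K_1)}_\Phi+\re\sum_{n\ge0}\sqrt{(n+1)(n+2)}\,\ps{\Phi_{n+2},K_2\otimes\Phi_n}.
\]
We define
\[
\|K_2\|_{-1}=\sup\big\{|\ps{\psi,K_2}|\ :\ \psi\in\gH_+^2\cap\cQ(H_2),\ \ps{T_x+T_y}_\psi\le1\big\}.
\]

\begin{theorem}[Validity of the energy expansion]\label{thm:energy}
Assume {\rm(H3)--(H5)}.

\smallskip
\noindent$(i)$ \emph{(Convergence).} Suppose that $\|K_2\|_{-1}<\infty$, which is automatic if $w_2=0$. Then $\bH$ is closed and bounded from below on $\cQ(\dG(T))\cap\cF_+$, and for every $j\geq1$
\[
\boxed{\lim_{N\to\infty}\big(\lambda_j(H_N)-N\eH\big)=\lambda_j(\bH).}
\]
If $\lambda_j(\bH)<\inf\sigma_{\rm ess}(\bH)$, then $\lambda_j(H_N)$ is an eigenvalue for large $N$. For corresponding normalized eigenvectors $\Psi_N$, a subsequence of $U_N\Psi_N$ converges in $\cF_+$ to an eigenvector of $\bH$ with eigenvalue $\lambda_j(\bH)$.

\smallskip
\noindent$(ii)$ \emph{(Divergence).} If $\|K_2\|_{-1}=\infty$, then $\lambda_1(H_N)-N\eH\to-\infty$.
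\end{theorem}

When $h$, $K_1$ and $K_2$ commute, $\|K_2\|_{-1}<\infty$ is the known condition for $\bH$ to be bounded from below \cite[Section 1.3]{NNS}.

\begin{remark}
Our proofs give no rate of convergence. When $\|K_2\|_{-1}=\infty$, we obtain the excitation spectrum only under (H1) and (H2), which excludes untrapped systems, and we do not prove norm convergence of the eigenvectors.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Homogeneous Riesz gases}

On the torus, take $T=1-\Delta$ and
\[
w(x)=\sum_{p\in2\pi\mathbb Z^d\setminus\{0\}}|p|^{s-d}e^{ip\cdot x},\qquad0<s<d .
\]
This function is smooth away from $0$, where it behaves like a positive multiple of $|x|^{-s}$. Since $\widehat w\ge0$, (H3) holds with $u_0=1$. The conditions \eqref{eq:old} require $s<d/2$ and $s\le2$. Theorem~\ref{thm:main} gives the quasi-particle energies
\[
\xi_p=\sqrt{|p|^4+2|p|^{s-d+2}}\qquad\text{for all }0<s<d .
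\]
Trigonometric polynomials form a core for the form of $H_2$, so that $\|K_2\|_{-1}^2=\sum_{p\ne0}|p|^{2s-2d}/(2+2|p|^2)$. By Theorem~\ref{thm:energy}, the expansion \eqref{eq:LNSS} holds exactly when $s<d/2+1$.

For $d/2+2\le s<d$ we have $\sum_p\widehat w(p)^2|p|^{-4}=\infty$. Then Shale's condition fails, and the Bogoliubov transformation is not implemented by any unitary on $\cF_+$ \cite[Section 1.3]{NNS}. With $T=\sqrt{1-\Delta}$ this happens already in three dimensions, for $5/2\le s<3$. Theorem~\ref{thm:main} covers these cases as well.

\subsection{Trapped Riesz gases}

On $\R^d$, take $T=-\Delta+V$ with $V$ as after (H1), and $w=|x|^{-s}$ with $0<s<d$. A minimizer exists by compactness. By strict convexity in $|u|^2$, all minimizers have the same modulus $u_0$, which is itself a minimizer. Being a non-negative eigenfunction of $h$, it is the simple ground state of $h$. Hence the minimizer is unique up to a phase and, since $\widehat w\ge0$, we have $q(z)\ge\ps h_z\ge\eta\|z\|^2$. So Theorem~\ref{thm:main} applies for all $0<s<d$.

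\section{One-body operators}\label{sec:onebody}

From here until the end of Section~\ref{sec:proof-main} we assume (H1)--(H3). We begin by moving the problem to a probability space.

\begin{lemma}[Change of measure]\label{le:weight}
There is a bounded $\varphi>0$ with $\|\varphi\|_{L^2}=1$ such that, for all $t>0$,
\[
e^{-tT_0}\varphi\le e^t\varphi,\qquad e^{-tT_0}(x,y)\le C_t\,\varphi(x)\varphi(y).
\]
\end{lemma}

\begin{proof}
The function $\psi_n(x)=\|e^{-T_0/n}(x,\cdot)\|_{L^2}$ is in $L^2\cap L^\infty$, because $e^{-2T_0/n}$ is trace class with a bounded kernel. Choose $c_n>0$ with $\psi=\sum c_n\psi_n\in L^2\cap L^\infty$. As $T_0\ge0$, we have $e^{-tT_0}(x,y)\le c_n^{-2}\psi(x)\psi(y)$ for $t\ge2/n$.

Let $\varphi$ be the normalized multiple of $\int_0^\infty e^{-s}e^{-sT_0}\psi\dd s$. It is bounded and satisfies the first inequality. For the second, write $e^{-tT_0}=e^{-sT_0}e^{-(t-s-s')T_0}e^{-s'T_0}$ and average over $s,s'\in[0,t/3]$. Since $e^{-tT_0}$ has dense range, the second inequality forces $\varphi>0$ a.e.
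\end{proof}

We now identify $\gH$ with $L^2(\Omega,m)$, where ${\rm d}m=\varphi^2\dd x$, through $f\mapsto f/\varphi$. This leaves multiplication operators unchanged. Until the end of Section~\ref{sec:proof-main}, kernels and $L^p$ norms refer to the probability measure $m$. For a real symmetric function $v(x,y)$ we write
\begin{gather*}
(v*\varrho)(x)=\int v(x,y)\varrho(y)\dd m(y),\qquad D_v(\varrho)=\int\varrho\,(v*\varrho)\dd m,\\
\tn v=\sup_y\int|v(x,y)|\dd m(x),\qquad V_N=\frac1{N-1}\sum_{i<j}v(x_i,x_j).
\end{gather*}
By Schur's test, $\varrho\mapsto v*\varrho$ has norm at most $\tn v$ on every $L^p$. For a function of $x-y$, the norm $\tn\cdot$ is bounded by the supremum norm, and also by $\|\varphi\|_\infty^2$ times the norm in $L^1(\bX,{\rm d}x)$. Hence $\tn w<\infty$ and $\tn{(w-K)_+}\to0$ as $K\to\infty$.

Let $\gA$ be the space of operators $B=b+k$, where $b\in L^\infty(\Omega)$ acts by multiplication and $k\in L^\infty(\Omega^2)$ is a kernel, with norm $\|B\|_\gA=\|b\|_\infty+\|k\|_\infty$. Given $\kappa\ge1$, let $p_t$ be the kernel of $e^{-t(T_0-\kappa-\kappa|1\rangle\langle1|)}$. Lemma~\ref{le:weight} and the Dyson series give, for $\|B\|_\gA\le\kappa$,
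\begin{equation}\label{eq:dom}
|e^{-t(T+B)}(x,y)|\le p_t(x,y),\qquad\int p_t(x,y)\dd m(y)\le e^{3\kappa t},
\end{equation}
and $\|p_t\|_\infty$ is locally bounded on $(0,\infty)$. In particular $T$ has compact resolvent, the eigenfunctions of $T+B$ are bounded, and $\cQ(T)\cap L^\infty$ is dense in $\cQ(T)$.

\begin{lemma}[Hartree equation]\label{le:bounded}
Every Hartree minimizer $u_0$ is bounded and satisfies $hu_0=0$. Consequently $h-T\in\gA$.
\end{lemma}

\begin{proof}
The potential $U=w*|u_0|^2$ is integrable and bounded from below. By Trotter's formula for form sums \cite{Kato}, $e^{-t(T+U)}$ is dominated by $e^{Ct}e^{-tT_0}$, so it maps $L^2$ to $L^\infty$. Thus $\cQ(T)\cap L^\infty$ is a form core for $T+U$. For $z$ in this core, $\cE_{\rm H}(u_0+tz)$ is a polynomial in $t\in\R$ with finite coefficients. Minimality therefore gives $(T+U)u_0=\mu_{\rm H}u_0$. Then $u_0=e^{\mu_{\rm H}}e^{-(T+U)}u_0$ is bounded, and so is $U$.
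\end{proof}

\begin{lemma}[Splitting of the interaction]\label{le:split}
For every $\eps>0$ there is $M>0$ with the following property. For every $0<\delta\le\eps/2$ we can write
\[
w(x-y)=\sum_\nu\sigma_\nu f_\nu(x)f_\nu(y)+v(x,y),
\]
with finitely many real $f_\nu\in C_c^\infty(\bX)$, signs $\sigma_\nu=\pm1$, and
\begin{equation}\label{eq:v}
\tn v\le\eps,\qquad v\ge-M,\qquad\tn{v_-}\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $K>\|w_-\|_\infty$ with $\tn{(w-K)_+}\le\eps/2$ and put $b=\min(w,K)$. Cutting $b$ off at a large radius and mollifying, we approximate it in $\tn\cdot$ by an even $b_1\in C_c(\bX)$ with $|b_1|\le K$. If $0\le\theta\le1$ is in $C_c(\bX)$ and equals $1$ on a large ball, then $\theta(x)b_1(x-y)\theta(y)$ differs from $b_1(x-y)$ only for $x$ in a set of small $m$-measure. By the Stone--Weierstrass theorem, this last function is a uniform limit of real symmetric elements of $C_c^\infty\otimes C_c^\infty$, and these have the form $\sum\sigma_\nu f_\nu\otimes f_\nu$. We obtain such a sum $b_2$ with $\tn{b-b_2}\le\delta$ and $|b-b_2|\le3K$. Take $v=(w-K)_++b-b_2$ and $M=3K$.
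\end{proof}

The next statement is the standard mean-field limit for trapped systems.

\begin{lemma}[Leading order]\label{le:hartree}
Let $B\in\gA$ be self-adjoint, let $v$ be bounded from below with $\tn v<\infty$, and let $G_N=\dG(T+B)+V_N$. Then $\lambda_1(G_N)/N$ converges to the minimum $e$ of $\ps{T+B}_u+\frac12D_v(|u|^2)$ on the unit sphere.

Suppose that $u_0$ is the only minimizer up to a phase. Then for normalized $\Psi_N$ with $\ps{G_N}_{\Psi_N}\le Ne+o(N)$, and for every bounded form $\cO$ on $\cQ(G_2)$,
\[
\ps{\cO_{12}}_{\Psi_N}\to\ps\cO_{u_0\otimes u_0}.
\]
\end{lemma}

\begin{proof}
Product states give $\lambda_1(G_N)\le Ne$. If $\Gamma_N$ is the normalized two-body density matrix of $\Psi_N$, then $\ps{G_N}_{\Psi_N}=\frac N2\Tr G_2\Gamma_N$. Suppose this is $O(N)$. Since $T$ has compact resolvent, the quantum de Finetti theorem shows that a subsequence of $\Gamma_N$ converges in trace norm to an average of projections onto vectors $u\otimes u$ with $\|u\|=1$; see \cite[Section 3]{LNR}. Fatou's lemma gives the first claim.

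In the second situation it gives $\Gamma_N\to P\otimes P$. The non-negative operators $(G_2+C)^{1/2}\Gamma_N(G_2+C)^{1/2}$ then converge weakly, and their traces converge to the trace of the limit. Hence they converge in trace norm.
\end{proof}

\section{Spectral gap for small integrable interactions}\label{sec:gap}

The perturbation $V_N$ in the following proposition need not be form-bounded by the kinetic energy.

\begin{proposition}[Uniform gap and analyticity]\label{pro:gap}
Let $S$ be self-adjoint with $S-T\in\gA$, $Su_0=0$ and $S\ge\Lambda>0$ on $\gH_+$. There are $r,\eps_0>0$, and for every $M$ a number $\delta_0(M)>0$, such that the following holds for large $N$ whenever $v$ satisfies \eqref{eq:v} with $\eps\le\eps_0$ and $\delta\le\delta_0(M)$.

\smallskip
\noindent$(i)$ For self-adjoint $B$ with $\|B\|_\gA<r$, the operator $G=\dG(S+B)+V_N$ on $\gH^N$ satisfies $\lambda_2(G)-\lambda_1(G)\ge\Lambda/2$.

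\smallskip
\noindent$(ii)$ The function $B\mapsto\lambda_1(G)$ extends to the complex ball $\|B\|_\gA<r$. The extension is bounded by $N$ and holomorphic on finite-dimensional subspaces.
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of parameters.} Put $b=\|u_0\|_\infty^2\ge1$ and use \eqref{eq:dom} with $\kappa=\|S-T\|_\gA+1$. For $\tau\ge2$, the kernel of $e^{-\tau S}-P=e^{-S}e^{-(\tau-2)S}P^\perp e^{-S}$ is bounded by $C_Se^{-\Lambda\tau}$. We fix $\tau\ge2$ so large that $\rho=2C_Se^{-\Lambda\tau}$ satisfies
\begin{equation}\label{eq:tau}
6eb\rho\;e^{1+\Lambda\tau/2}\le1/4 .
\end{equation}
By Duhamel's formula and \eqref{eq:dom}, the map $B\mapsto e^{-\tau(S+B)}$ is Lipschitz from the unit ball of $\gA$ to the bounded kernels. So there is $0<r<1$ such that
\[
R:=e^{-\tau(S+B)}-P\quad\text{satisfies}\quad|R(x,y)|\le\rho\quad\text{for }\|B\|_\gA<r .
\]
Let $D=\max(\|p_\tau\|_\infty,e^{3\kappa\tau})$ and define $\eps_0$ by $16D(4\tau\eps_0)^{1/6}=\rho$. Let $D_s=1+\sup_{s\le t\le\tau}\|p_t\|_\infty$. Given $M$, we choose $s>0$ and then $\delta_0$ so small that, for all large integers $J$,
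\begin{equation}\label{eq:delta}
2M(s+\tau/J)+\tau D_s^2\delta_0\le e^{-M\tau}.
\end{equation}
Finally we take $N$ with $e^{M\tau/(N-1)}\le2$.

\medskip
\noindent\emph{Step 2. Polymer representation.} A path is a point $\omega=(\omega_0,\dots,\omega_J)$ of $\Omega^{J+1}$, and we put $t_j=j\tau/J$. Let $\mathsf P_{x,y}$ be the complex measure on paths from $x$ to $y$ with density $\prod_{j=1}^Je^{-(\tau/J)(S+B)}(\omega_{j-1},\omega_j)$. Its total mass is $(P+R)(x,y)$. The operator
$\mathsf T=\big(e^{-(\tau/J)\dG(S+B)}e^{-(\tau/J)V_N}\big)^J$
has the kernel
\[
\int\prod_{i<i'}\big(1+\zeta(\omega^i,\omega^{i'})\big)\prod_{i=1}^N\mathsf P_{x_i,y_i}({\rm d}\omega^i),
\]
where
\[
\zeta=e^{-\mathsf V}-1,\qquad\mathsf V(\omega,\omega')=\frac\tau{J(N-1)}\sum_{j=1}^Jv(\omega_j,\omega_j').
\]
We have $|\zeta|\le\min(1,2|\mathsf V|)$. We also have $1+\zeta_+\le e^{\mathsf V^-}$, where $\mathsf V^-$ is defined like $\mathsf V$ with $v_-$ in place of $v$.

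Let $f=u_0+g$ and $f'=u_0+g'$ with $\|g\|_\infty,\|g'\|_\infty\le\rho/\sqrt b$, and consider
\[
Z_n=\ps{f^{\otimes N},\mathsf T^nf'^{\otimes N}}
=\ps{u_0^{\otimes N},(P+R_0)^{\otimes N}\,\mathsf T^n\,(P+R_{n+1})^{\otimes N}u_0^{\otimes N}}.
\]
Here $R_0=|u_0\rangle\langle g|$ and $R_{n+1}=|g'\rangle\langle u_0|$ have kernels bounded by $\rho$. We set $R_l=R$ for $1\le l\le n$.

We need some vocabulary. A \emph{site} is a pair $(i,l)$ of a particle $1\le i\le N$ and a level $0\le l\le n+1$. Each site has two \emph{endpoint variables} in $\Omega$, and it shares one with each of its \emph{neighbors} $(i,l\pm1)$. A \emph{link} is a pair of sites on the same level $l\in\{1,\dots,n\}$. A \emph{run} of a set of sites is a maximal string of neighbors in that set.

Expand the products of $1+\zeta_e$ into a sum over sets $\mathcal G$ of links $e$. A site not touched by $\mathcal G$ contributes $P+R_l$, which we expand as well. Consider the sites which are touched or carry $R_l$. All other sites carry the rank-one projection $P$. So each term factorizes over the components of this set, two sites being joined if they are neighbors or form a link of $\mathcal G$. Call two sets of sites \emph{compatible} if no site of one is equal to, or a neighbor of, a site of the other. Then
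\[
Z_n=\sum_{\{\gamma\}}\prod_\gamma\mathsf z(\gamma),
\]
where the sum is over families of pairwise compatible non-empty sets. The activity $\mathsf z(\gamma)$ is a sum over the set $Y\subset\gamma$ of touched sites. Its terms are integrals containing $\overline{u_0}$ and $u_0$ at the two ends of each run, $R_l$ at each site of $\gamma\setminus Y$, the measure $\mathsf P$ at each site of $Y$, and the factor
\[
\Sigma_Y(\zeta)=\sum_{\mathcal G}\prod_{e\in\mathcal G}\zeta_e .
\]
Here $\mathcal G$ ranges over the sets of links in $Y$ which touch every site of $Y$ and connect the runs of $\gamma$.

By \eqref{eq:dom}, $|\mathsf P_{x,y}|$ is at most the measure built in the same way from $p_{\tau/J}$, whose mass is $p_\tau(x,y)\le D$. We divide that measure by $D$ and put the missing mass on an extra path which interacts with nothing. This gives a probability measure $\pi_{x,y}$. Let $\mathbb E$ be the expectation in which the endpoint variables are independent with law $m$ and, given these, the paths are independent with laws $\pi_{x,y}$. Then
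\begin{equation}\label{eq:z1}
|\mathsf z(\gamma)|\le b^{|\gamma|}\sum_{Y\subset\gamma}\rho^{|\gamma\setminus Y|}D^{|Y|}\,\mathbb E|\Sigma_Y(\zeta)| .
\end{equation}

\medskip
\noindent\emph{Step 3. Selection of links.} We need a factor $1/N$ for each link used to connect $\gamma$, and at the same time a small factor for each site of $Y$. We obtain both from a greedy choice of links, in the spirit of \cite{Alon}. In an ordered list of links, call an end of a link \emph{fresh} if it is neither equal to nor a neighbor of an end of an earlier link. A set $F$ of links in $Y$ is \emph{admissible} if it connects the runs of $\gamma$, if $|F|\ge|Y|/6$, and if it can be ordered so that every link has a fresh end. Such an $F$ is a forest, so $|F|\le|Y|$. We claim that
\begin{equation}\label{eq:select}
|\Sigma_Y(\zeta)|\le8^{|Y|}\sum_{F\text{ admissible}}\ \prod_{e\in F}|\zeta_e|\prod_{e\subset Y}e^{\mathsf V^-_e}.
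\end{equation}

Let $\eta_e\in\{0,\operatorname{sgn}\zeta_e\}$ be independent random variables with mean $\zeta_e$, and call $e$ \emph{open} if $\eta_e\ne0$. Then $\Sigma_Y(\zeta)$ is the mean of $\Sigma_Y(\eta)$. The latter vanishes unless every site of $Y$ is touched by an open link in $Y$, which we now suppose. By inclusion-exclusion,
\[
\Sigma_Y(\eta)=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}\sum_{\substack{\mathcal G\text{ in }Y'\\\text{connecting the runs}}}\ \prod_{e\in\mathcal G}\eta_e .
\]
Regard $\mathcal G$ as a multigraph on the runs, fix a total order on the links, and group the $\mathcal G$'s according to their minimal spanning tree $\mathcal T$. This is Penrose's device \cite{Pen}. The group of $\mathcal T$ sums to $\prod_{e\in\mathcal T}\eta_e$ times a product of factors $1+\eta_e\ge0$. Hence $|\Sigma_Y(\eta)|$ is at most $2^{|Y|}\prod_{e\subset Y}(1+(\eta_e)_+)$ times the number of open spanning trees.

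List the links of an open spanning tree so that each one reaches a new run. Its end in that run is fresh. As long as some site of $Y$ is neither equal to nor a neighbor of an end of a listed link, append an open link touching that site. When this stops, the list $F$ satisfies $|Y|\le6|F|$, so it is admissible. A given $F$ comes from at most $2^{|F|}$ trees. On taking the mean, a link of $F$ contributes at most $2|\zeta_e|$ and any other link contributes $1+(\zeta_e)_+$. This proves \eqref{eq:select}.

\medskip
\noindent\emph{Step 4. Integration.} Fix an admissible $F$, with its order and with one designated fresh end for each link. We enumerate $Y$ by going through the links in order. For each link we write first its other end, unless already written, and then its designated end. The remaining sites come last. We reveal the endpoint variables and the paths in this order.

To a site with path $\omega$ we assign the factors $e^{\mathsf V_e^-}$ which join it to earlier sites. Their product is $e^{U(\omega)}$, where
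\[
U(\omega)=\frac\tau J\sum_{j=1}^JU_j(\omega_j),\qquad0\le U_j\le M,\qquad\|U_j\|_{L^1}\le\delta,
\]
and the $U_j$ depend only on earlier paths. Note that $e^U\le1+e^{M\tau}U$. Under $\pi_{x,y}$, the point $\omega_j$ has density at most $D_s^2$ if $s\le t_j\le\tau-s$. For the other $j$ we use $U_j\le M$. By \eqref{eq:delta} we get, for all $x,y$,
\[
\int e^U\dd\pi_{x,y}\le2 .
\]

To a designated end we also assign the factor $|\zeta_e|\le2|\mathsf V_e|$ of its link. Both of its endpoint variables are independent of everything revealed before. Integrating over them and over the path, and using \eqref{eq:dom} and $D\ge e^{3\kappa\tau}$, we find for every $y$
\[
\mathbb E|v(\omega_j,y)|\le\eps,\qquad
\mathbb E\big[|v(\omega_j,y)|\,U_{j'}(\omega_{j'})\big]\le
\begin{cases}\eps M&\text{always},\\ \eps D_s\delta&\text{if }|t_j-t_{j'}|\ge s.\end{cases}
\]
By \eqref{eq:delta}, the conditional expectation of $|\zeta_e|e^U$ is therefore at most $4\tau\eps/(N-1)$. Integrating the sites from last to first, we obtain
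\[
\mathbb E|\Sigma_Y(\zeta)|\le16^{|Y|}\sum_{F\text{ adm.}}\Big(\frac{4\tau\eps}{N-1}\Big)^{|F|}
\le\Big(\frac\rho D\Big)^{|Y|}\sum_{F\text{ adm.}}(N-1)^{-|F|}.
\]

Each admissible $F$ can be completed by pairs of neighbors to a spanning tree of the set of sites $\gamma$, and this tree determines $F$. Give a pair of neighbors the weight $1$ and a link the weight $1/(N-1)$. By \eqref{eq:z1}, $|\mathsf z(\gamma)|$ is at most $(2b\rho)^{|\gamma|}$ times the total weight of the spanning trees of $\gamma$. Every site has weighted degree at most $3$. By Cayley's formula, the trees with $k$ sites through a given site $a$ have total weight at most $3^{k-1}k^{k-2}/(k-1)!\le(3e)^k$. With \eqref{eq:tau} we arrive at
\begin{equation}\label{eq:KP}
\sum_{\gamma\ni a}|\mathsf z(\gamma)|\,e^{(1+\Lambda\tau/2)|\gamma|}\le\frac13 .
\end{equation}

\medskip
\noindent\emph{Step 5. Conclusion.} Put $d(\gamma)=\Lambda\tau|\gamma|/2$. By \eqref{eq:KP}, the sum of $|\mathsf z(\gamma')|e^{|\gamma'|+d(\gamma')}$ over all $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$. Under this condition, the theorem of Koteck\'y and Preiss \cite{KP} states that $\log Z_n=\sum_{\mathcal C}\Phi(\mathcal C)$. The sum is over clusters, that is, sets of polymers $\gamma$ which are connected under incompatibility. The weight $\Phi(\mathcal C)$ is a holomorphic function of the activities in $\mathcal C$ alone, and for each site $a$
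\[
\sum_{\mathcal C\text{ covering }a}|\Phi(\mathcal C)|\prod_{\gamma\in\mathcal C}e^{d(\gamma)}\le1 .
\]

We extract the gap as in \cite{KT,Yar}. A contributing cluster occupies an interval of levels. Let $c_k$ be the total weight of the clusters occupying $k$ prescribed consecutive levels in $\{1,\dots,n\}$. It does not depend on the position of these levels or on $n,f,f'$, and $\sum_k|c_k|e^{\Lambda\tau k/2}\le N$. These clusters contribute $\sum_{k\le n}(n+1-k)c_k$. Those meeting exactly one of the levels $0$ and $n+1$ contribute partial sums of two similar series, which depend on $f$ and on $f'$ respectively. Those meeting both have total weight at most $Ne^{-\Lambda\tau n/2}$. With $\tau E=-\sum_kc_k$ we get
\begin{equation}\label{eq:logZ}
Z_n=\exp\Big(-n\tau E+a(f)+a'(f')+O\big(Ne^{-\Lambda\tau n/2}\big)\Big).
\end{equation}
Here $E$ is holomorphic in $B$, $|E|\le N$ and $|a|+|a'|\le CN$, and all bounds are uniform in $J$.

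Let $J\to\infty$ along a free ultrafilter. By Montel's theorem, $E$ stays holomorphic. For self-adjoint $B$, Trotter's formula \cite{Kato} shows that \eqref{eq:logZ} holds for $Z_n=\ps{f^{\otimes N},e^{-n\tau G}f'^{\otimes N}}$. Taking $f=f'$ and $n\to\infty$, we see that $e^{-\tau E}>0$, and that below $\re E+\Lambda/2$ the spectral measure of $f^{\otimes N}$ consists of one atom at $\re E$. By polarization the vectors $f^{\otimes N}$ span a dense subspace of $\gH^N$. So $\re E$ is the only point of the spectrum of $G$ below $\re E+\Lambda/2$. Its spectral projection has the matrix elements $e^{a(f)}e^{a'(f')}$ and is therefore of rank one. This proves $(i)$, and $\frac12\big(E(B)+\overline{E(B^*)}\big)$ is the extension in $(ii)$.
\end{proof}

\section{Fluctuation fields}\label{sec:fields}

In this section $\Lambda\ge1$ is arbitrary but fixed, and $N$ is large. Let $\gA_0$ be the real space of self-adjoint $B\in\gA$ which are bounded on $\cQ(T)$. It contains the real functions in $C_c^\infty(\bX)$, by the closed graph theorem. For $B\in\gA_0$, the operator $B\otimes1+1\otimes B$ is bounded on $\cQ(H_2)$. Indeed, multiplications commute with $w$, and a bounded kernel $k$ satisfies $\ps{|w|}_{(k\otimes1)\psi}\le\|k\|_\infty^2\tn w\,\|\psi\|^2$. We put
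\[
\ell_B(z)=2\re\ps{z,Bu_0},\qquad z\in\cV .
\]

\subsection{The reference Hamiltonian}

We first use the Bose statistics to enlarge the one-body gap. Let $e_k$ be the finitely many orthonormal eigenfunctions of $h$ on $\gH_+$ with eigenvalues $h_k<\Lambda$. The operator
\[
S=h+\sum_k(\Lambda-h_k)|e_k\rangle\langle e_k|
\]
satisfies the hypotheses of Proposition~\ref{pro:gap}, and $S\ge cT$ on $\gH_+$. The two-body operator
\[
W=\sum_k(\Lambda-h_k)\,|e_k\otimes u_0-u_0\otimes e_k\rangle\langle e_k\otimes u_0-u_0\otimes e_k|
\]
vanishes on symmetric functions, so we may add it to $w$ without changing $H_N$. Its expectation in $u_0$ with respect to the second variable is $S-h$. Since $W$ commutes with the exchange of the two variables, it is a real symmetric tensor in the Hermitian matrices on the span of $u_0$ and the $e_k$. Diagonalizing this tensor and using Lemma~\ref{le:split}, we get
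\begin{equation}\label{eq:wW}
w+W=v+\sum_{\nu=1}^n\sigma_\nu A_\nu\otimes A_\nu,\qquad A_\nu\in\gA_0,\quad\sigma_\nu=\pm1 .
\end{equation}
We write $\sigma={\rm diag}(\sigma_\nu)$, $t\cdot A=\sum t_\nu A_\nu$ and $\ell=(\ell_{A_\nu})_\nu$. With $\theta_\nu=\sigma_\nu\ps{A_\nu}_{u_0}$, the partial expectation of \eqref{eq:wW} in $u_0$ reads
\begin{equation}\label{eq:TS}
T+\theta\cdot A=S+\mu_{\rm H}-v*|u_0|^2 .
\end{equation}

We choose $\eps\le\eps_0$ with $\eps\|u_0\|_\infty^2<r/2$, and $\delta\le\delta_0(M)$. Then Proposition~\ref{pro:gap} applies to
\[
G_N(B)=\dG(T+\theta\cdot A+B)+V_N,\qquad\|B\|_\gA<r/2 .
\]
We set $g_N(B)=\lambda_1(G_N(B))/(N-1)$. The Hartree functional of $G_N(0)$ and its quadratic form at $u_0$ are
\[
\widetilde\cE(u)=\ps{T+\theta\cdot A}_u+\tfrac12D_v(|u|^2),\qquad
\tilde q(z)=\ps S_z+2D_v\big(\re(\overline{u_0}z)\big).
\]

\begin{lemma}[Static response]\label{le:response}
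Let $\eps$ and then $\delta$ be small enough. Then $\tilde q(z)\ge\frac12\ps S_z$, and $u_0$ is the unique minimizer of $\widetilde\cE$ up to a phase. Near $0$ in any finite-dimensional subspace of $\gA_0$, the functions $g_N$ converge with all their derivatives to a function $g$, and
\[
g(sB)=\widetilde\cE(u_0)+s\ps B_{u_0}-\frac{s^2}2\chi(B)+o(s^2),\qquad\chi(B):=-2\min_\cV\,(\tilde q+\ell_B).
\]
\end{lemma}

\begin{proof}
The bound on $\tilde q$ follows from Schur's test. Up to a phase, a normalized $u$ is $\sqrt{1-\|z\|^2}\,u_0+z$ with $z\in\gH_+$. By \eqref{eq:TS},
\begin{equation}\label{eq:Etilde}
\widetilde\cE(u)-\widetilde\cE(u_0)=\ps S_z+\tfrac12D_v\big(|u|^2-|u_0|^2\big).
\end{equation}
Write $|u|^2-|u_0|^2=\varrho+|z|^2$. With $b=\|u_0\|_\infty^2$ we have $\|\varrho\|^2\le9b\|z\|^2$ and, pointwise, $|\varrho|\le\frac12|z|^2+3b$. Hence for any symmetric $v'\ge0$,
\begin{equation}\label{eq:Dv}
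-15b\,\tn{v'}\,\|z\|^2\le D_{v'}\big(|u|^2-|u_0|^2\big)\le2D_{v'}(|z|^2)+15b\,\tn{v'}\,\|z\|^2 .
\end{equation}
Splitting $z$ into its spectral parts in $\{T>E\}$ and $\{T\le E\}$, we also find
\[
D_{v_-}(|z|^2)\le\sup_y\int v_-(x,y)|z(x)|^2\dd m(x)\le\big(2M/E+C_E\delta\big)\ps T_z .
\]
We use the lower bound in \eqref{eq:Dv} for $v_+$ and the upper bound for $v_-$. Choosing $\eps$, then $E$, then $\delta$, we see that \eqref{eq:Etilde} is at least $\frac12\ps S_z$. This gives the uniqueness.

By Lemma~\ref{le:hartree}, $g_N(B)\to g(B):=\min_u\big(\widetilde\cE(u)+\ps B_u\big)$. Proposition~\ref{pro:gap}$(ii)$ and Vitali's theorem give the convergence of the derivatives.

It remains to expand $g(sB)$. We have $\ps B_u=\ps B_{u_0}+\ell_B(z)+O(\|z\|^2)$. The upper bound follows by taking $z=sz'$ with $z'$ in the dense subspace $\cV\cap L^\infty$ of $\cV$. For the lower bound we may restrict to $\|z\|=O(s)$, by the coercivity just proved. Split $v=\min(v,K)+(v-K)_+$, expand the bounded part, and use \eqref{eq:Dv} for the other. This shows that \eqref{eq:Etilde} is at least
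\[
\tilde q(z)-C_K\|z\|^3-C\tn{(v-K)_+}\,\|z\|^2 .
\]
Since $v-w$ is bounded, $\tn{(v-K)_+}\to0$ as $K\to\infty$, and the claim follows.
\end{proof}

From now on $\eps$, $\delta$ and the decomposition \eqref{eq:wW} are fixed. By \eqref{eq:wW},
\[
\cE_{\rm H}(u)=\widetilde\cE(u)+\frac12\sum_\nu\sigma_\nu\big(\ps{A_\nu}_u-\ps{A_\nu}_{u_0}\big)^2-\frac12\theta\cdot\sigma\theta .
\]
Expanding at $u_0$ in bounded directions and using density, we obtain
\begin{equation}\label{eq:qq}
q=\tilde q+\tfrac12\,\ell\cdot\sigma\ell,\qquad q\ge2c_0\,\tilde q
\end{equation}
for some $0<c_0\le1/2$. The inequality holds because $q(z)\ge\eta\|z\|^2$ and $|\ell(z)|\le C\|z\|$.

We also write $\chi$ for the symmetric matrix with $t\cdot\chi t=\chi(t\cdot A)$. The minimizer $z_t$ of $\tilde q+t\cdot\ell$ satisfies
\begin{equation}\label{eq:zt}
\ell(z_t)=-\chi t,\qquad\tilde q(z_t)=\tfrac12\,t\cdot\chi t .
\end{equation}
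The matrix $\chi+\sigma$ is invertible. Indeed, if $\chi t=-\sigma t$, then $q(z_t)=\frac12t\cdot(\chi+\sigma)t=0$, so $z_t=0$ and $\sigma t=\ell(z_t)=0$.

The maps $t\mapsto\nabla_t\,g_N(t\cdot A)-\sigma(\theta+t)$ converge in $C^1$ near $0$. Their limit vanishes at $0$ and has the differential $-(\chi+\sigma)$ there. Hence they have zeros $t_N\to0$. The \emph{reference Hamiltonian} and the \emph{fluctuation fields} are
\[
L_N=G_N(t_N\cdot A)-\lambda_1\big(G_N(t_N\cdot A)\big),\qquad
X_N(B)=\frac{\dG(B)-\ps{\dG(B)}_{\Theta_N}}{\sqrt{N-1}},
\]
where $\Theta_N$ is the ground state of $L_N$. Note that the fields are centered in the exact ground state $\Theta_N$, and not in $u_0^{\otimes N}$. By Proposition~\ref{pro:gap},
\begin{equation}\label{eq:gap}
\lambda_1(L_N)=0,\qquad\lambda_2(L_N)\ge\Lambda/2 .
\end{equation}

The Feynman--Hellmann formula gives $\ps{\dG(A_\nu)}_{\Theta_N}=(N-1)\sigma_\nu(\theta+t_N)_\nu$. We insert $2\sum_{i<j}B_iB_j=\dG(B)^2-\dG(B^2)$ into \eqref{eq:wW} and complete the squares. The result is the exact identity
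\begin{equation}\label{eq:HN}
\boxed{H_N=E_N^0+L_N+\frac12\sum_\nu\sigma_\nu X_N(A_\nu)^2-\frac{\dG(A')}{N-1}.}
\end{equation}
Here $A'=\frac12\sum_\nu\sigma_\nu\big(A_\nu^2-\ps{A_\nu^2}_{u_0}\big)$, and $E_N^0$ is a number with
\[
E_N^0/N\to\widetilde\cE(u_0)-\tfrac12\theta\cdot\sigma\theta=\eH .
\]

We record two more consequences of the construction. First, $\lambda_1(L_N+X_N(B))$ is $N-1$ times the remainder of the first-order Taylor expansion of $g_N$ at $t_N\cdot A$, with increment $B/\sqrt{N-1}$. So for every finite-dimensional subspace of $\gA_0$ and every $\delta'>0$, Lemma~\ref{le:response} provides $c>0$ such that, for large $N$ and $B$ in this subspace,
\begin{equation}\label{eq:resp}
L_N+X_N(B)\ge-\tfrac12\chi(B)-\delta'\|B\|_\gA^2\qquad\text{if }\|B\|_\gA\le c\sqrt N .
\end{equation}

Second, let $X=X_N(B)$ with $B\in\gA_0$, and let $\cO_N$ be $H_N$ or $L_N$. Up to a phase, $e^{isX}=(e^{i\vartheta B})^{\otimes N}$ with $\vartheta=s/\sqrt{N-1}$. Up to a constant, $\ps{\cO_N}_\Psi$ is $N/2$ times the expectation of a two-body form which is bounded on $\cQ(H_2)$ uniformly in $N$. Moreover $\ps{(H_2)_{12}}_\Psi\le C\ps{1+L_N/N}_\Psi$. Taylor's formula in $\vartheta$ therefore gives, for bounded $s$ and in the sense of forms,
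\begin{equation}\label{eq:rot}
\begin{gathered}
e^{-isX}\cO_Ne^{isX}=\cO_N+is[\cO_N,X]+\frac{s^2}2[X,[\cO_N,X]]+O\Big(\frac{1+L_N/N}{\sqrt N}\Big),\\
\pm[X,[\cO_N,X]]\le C(1+L_N/N).
\end{gathered}
\end{equation}

\subsection{A priori bounds}

The next lemma takes the place of the usual bound on the number of excited particles.

\begin{lemma}[Coercivity]\label{le:coerc}
For $B\in\gA_0$ and large $N$,
\[
X_N(B)^2\le C_B(L_N+1),\qquad H_N-E_N^0\ge cL_N-C .
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Bounds up to variances.} We show that every normalized $\Psi$ satisfies
\begin{align}
\ps{X_N(B)^2}_\Psi&\le C\ps{L_N}_\Psi+\Var_\Psi X_N(B),\label{eq:var1}\\
\ps{H_N-E_N^0}_\Psi&\ge c\ps{L_N}_\Psi-\sum_\nu\Var_\Psi X_N(A_\nu)-C .\label{eq:var2}
\end{align}
We have $L_N+sX_N(B)\ge-Cs^2$ for all real $s$. For $|s|\le c\sqrt N$ this is \eqref{eq:resp}, and otherwise it follows from $\|X_N(B)\|\le C\sqrt N$. Optimizing over $s$ gives \eqref{eq:var1}.

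For \eqref{eq:var2}, let $\mathbf x=(\ps{X_N(A_\nu)}_\Psi)_\nu$ and $t=-(\chi+\delta')^{-1}\mathbf x$, with $\delta'>0$ small and fixed. Suppose first that $|\mathbf x|\le c_1\sqrt N$, with $c_1$ small depending on $\delta'$. Then \eqref{eq:resp} and \eqref{eq:zt} give
\[
\ps{L_N}_\Psi\ge-t\cdot\mathbf x-\tfrac12t\cdot(\chi+\delta')t=\tilde q(z_t)+\tfrac12\delta'|t|^2,\qquad\mathbf x=\ell(z_t)-\delta't .
\]
By \eqref{eq:qq},
\[
(1-c_0)\ps{L_N}_\Psi+\tfrac12\mathbf x\cdot\sigma\mathbf x
\ge c_0\tilde q(z_t)+\tfrac14\delta'|t|^2-\delta'|t|\,|\ell(z_t)|-\tfrac12\delta'^2|t|^2 .
\]
The right side is non-negative for small $\delta'$, because $|\ell|^2\le C\tilde q$. Now \eqref{eq:var2} follows from \eqref{eq:HN}.

By Lemma~\ref{le:hartree}, states with $\ps{H_N}_\Psi\le N\eH+o(N)$ have $\mathbf x=o(\sqrt N)$. Hence there is $c_2>0$ such that $|\mathbf x|>c_1\sqrt N$ implies $\ps{H_N-E_N^0}_\Psi\ge c_2N$ for large $N$. Since $L_N\le H_N-E_N^0+CN$, we get \eqref{eq:var2} in this case too.

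\medskip
\noindent\emph{Step 2. Localization of the fields.} Let $X_1,\dots,X_n$ be the fields $X_N(A_\nu)$, or the single field $X_N(B)$. Take a real even Schwartz function $F$ with $\int F^2=1$ whose unitary Fourier transform has compact support. By Plancherel's theorem, for a non-negative closed form $\cO$,
\[
\int F(X_\nu-y)\,\cO\,F(X_\nu-y)\dd y=\int|\widehat F(s)|^2\,e^{-isX_\nu}\cO e^{isX_\nu}\dd s .
\]
For $y\in\R^n$ put $F_y=F(X_n-y_n)\cdots F(X_1-y_1)$, so that $\int F_y^*F_y\dd y=1$. As $|\widehat F|^2$ is even, the linear term in \eqref{eq:rot} drops out. Thus
\[
\int F_y^*\cO_NF_y\dd y=\cO_N+O(1+L_N/N)\qquad\text{for }\cO_N=H_N,\ L_N .
\]

The commutators $[X_\nu,X_{\nu'}]$ are bounded uniformly in $N$. So the integrations over $y_n,\dots,y_{\nu+1}$ turn $(X_\nu-y_\nu)^2$ into an operator which is at most $2(X_\nu-y_\nu)^2+C$. Integrating next over $y_\nu$ and then over the remaining variables, we find
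\[
\int F_y^*(X_\nu-y_\nu)^2F_y\dd y\le C .
\]
Now apply \eqref{eq:var1} or \eqref{eq:var2} to $F_y\Psi/\|F_y\Psi\|$ and integrate against $\|F_y\Psi\|^2\dd y$. The variances contribute $O(1)$. In the case of \eqref{eq:var1} the left side is unchanged, since $F_y$ commutes with $X_N(B)$. The errors $O(L_N/N)$ are absorbed for large $N$.
\end{proof}

\subsection{Equations of motion}

For $z\in\cV\cap L^\infty$ we define $J_z=i\big(|u_0\rangle\langle z|-|z\rangle\langle u_0|\big)\in\gA_0$. Then $iJ_zu_0=z$ and $\ell_{J_z}=2\im\ps{\cdot,z}$. The next lemma computes the commutator of $L_N$ with a field, without any estimate on the fluctuations of the singular interaction. We write $\tilde q(\cdot,\cdot)$ for the real bilinear form of $\tilde q$.

\begin{lemma}[Linear dynamics]\label{le:eom}
Let $z\in\cV\cap L^\infty$ and $B\in\gA_0$ satisfy $\ell_B=-2\tilde q(z,\cdot)$. If $\Psi_N$ is normalized and $\ps{L_N}_{\Psi_N}\le E$, then
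\[
r_N:=\ps{i[L_N,X_N(J_z)]+X_N(B)}_{\Psi_N}\to0 .
\]
\end{lemma}

\begin{proof}
Fix $s\in\R$ and let $\Psi_N^s=e^{isX_N(J_z)}\Psi_N$. By Lemma~\ref{le:hartree}, the expectation in $\Psi_N$ of the double commutator in \eqref{eq:rot} converges to $\partial_\vartheta^2\,\widetilde\cE(e^{i\vartheta J_z}u_0)|_{\vartheta=0}=2\tilde q(z)$. Similarly, that of $i[X_N(B),X_N(J_z)]$ converges to $\ps{i[B,J_z]}_{u_0}=\ell_B(z)=-2\tilde q(z)$. Therefore
\begin{align*}
\ps{L_N}_{\Psi_N^s}&=\ps{L_N+is[L_N,X_N(J_z)]}_{\Psi_N}+s^2\tilde q(z)+o(1),\\
\ps{X_N(B)}_{\Psi_N^s}&=\ps{X_N(B)}_{\Psi_N}-2s\tilde q(z)+o(1).
\end{align*}
On the other hand $\chi(B)=2\tilde q(z)$, so \eqref{eq:resp} gives $L_N+sX_N(B)\ge-s^2\tilde q(z)-o(1)$. When we test this inequality on $\Psi_N^s$, the terms in $s^2$ cancel. What remains is $E+sr_N\ge-o(1)$. Since $s\in\R$ is arbitrary, $r_N\to0$.
\end{proof}

Let $\tilde\xi_k$ and $\tilde z_k^\pm$ give the normal form \eqref{eq:normal} of $\tilde q$. These vectors are bounded. Indeed, \eqref{eq:normal} means that
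\[
S\tilde z_k^\pm+2P^\perp\big(u_0\;v*\re(\overline{u_0}\tilde z_k^\pm)\big)=\mp i\tilde\xi_k\tilde z_k^\mp .
\]
So the pair $Z=(\tilde z_k^+,\tilde z_k^-)$ solves $TZ=\mathcal BZ$, with $\mathcal B$ real-linear and bounded on $L^2$ and on $L^\infty$. Then $Z=e^{-tT}Z+\int_0^te^{-sT}\mathcal BZ\dd s$. The first term is a bounded function. For small $t$ the second is a strict contraction of $Z$ in both spaces, and the Neumann series gives $Z\in L^\infty$.

As $2\tilde q(\tilde z_k^\pm,\cdot)=\pm\tilde\xi_k\ell_{J_{\tilde z_k^\mp}}$, Lemma~\ref{le:eom} shows that
\begin{equation}\label{eq:eom}
i\big[L_N,X_N(J_{\tilde z_k^\pm})\big]\mp\tilde\xi_kX_N(J_{\tilde z_k^\mp})\to0
\end{equation}
in expectation on sequences of bounded norm and bounded $L_N$-energy. By polarization, the same holds for matrix elements between two such sequences.

\section{Proof of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

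Fix $j\ge2$ and carry out the construction of Section~\ref{sec:fields} with $\Lambda/2>\lambda_j(\dG(\xi))$. It is enough to prove convergence along an arbitrary free ultrafilter $\cU$ on the positive integers. All limits in $N$ below are taken along $\cU$.

\subsubsection*{Step 1. The limiting space}

Consider the Hilbert space of bounded sequences $\Psi_N\in\gH^N$ with the inner product $\lim\ps{\Psi_N,\Psi_N'}$, modulo null sequences. Let $\cD_E$ be the range of the projection induced by $\mathbf 1(L_N\le E)$, let $\cD=\bigcup_E\cD_E$, and let $\cH$ be the closure of $\cD$. For vectors in $\cD_E$ we always use representatives in the range of $\mathbf 1(L_N\le E)$.

The $L_N$ induce a self-adjoint operator $L$ on $\cH$, with $0\le L\le E$ on $\cD_E$ and $L\ge E$ on its orthogonal complement. So $\cD$ is the space of vectors of bounded spectral support. By \eqref{eq:gap}, $0$ is a simple eigenvalue of $L$ and there is no other spectrum below $\Lambda/2$. By spectral truncation, every bounded sequence with bounded $\ps{L_N}_{\Psi_N}$ represents a vector of $\cQ(L)$.

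Let $X_N=X_N(B)$ with $B\in\gA_0$, and let $(\Psi_N)$ represent a vector of $\cD$. By Lemma~\ref{le:coerc}, $X_N\Psi_N$ is bounded and $\|X_N^2\Psi_N\|^2\le C\ps{L_N+1}_{X_N\Psi_N}$. By \eqref{eq:rot},
\[
\ps{L_N}_{X_N\Psi_N}=\re\ps{X_N^2\Psi_N,L_N\Psi_N}+\tfrac12\ps{[X_N,[L_N,X_N]]}_{\Psi_N}\le C\|X_N^2\Psi_N\|+C .
\]
Together these give
\begin{equation}\label{eq:X2}
\|X_N^2\Psi_N\|+\ps{L_N}_{X_N\Psi_N}\le C .
\end{equation}
Thus the $X_N(B)$ induce a symmetric operator $X(B):\cD\to\cH$, which is bounded on each $\cD_E$.

\subsubsection*{Step 2. Fock structure}

Define
\[
\hat\alpha_k=\tfrac12X(J_{\tilde z_k^-}),\qquad\hat\beta_k=-\tfrac12X(J_{\tilde z_k^+}),\qquad
c_k=\hat\alpha_k+i\hat\beta_k,\qquad c_k^*=\hat\alpha_k-i\hat\beta_k .
\]
By \eqref{eq:eom}, $Lc_k=c_k(L-\tilde\xi_k)$ and $Lc_k^*=c_k^*(L+\tilde\xi_k)$ as forms on $\cD$. These relations extend to polynomials of $L$ and then to continuous functions. So $c_k$ and $c_k^*$ shift spectral supports by $\mp\tilde\xi_k$, and they preserve $\cD$. Since $\ps{[J_z,J_{z'}]}_{u_0}=2i\im\ps{z,z'}$, Lemma~\ref{le:hartree} gives $[c_k,c_l]=0$ and $[c_k,c_l^*]=\delta_{kl}$ on $\cD$.

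Let $\cK_0$ be the space of vectors in $\cD$ annihilated by all the $c_k$, and let $\cK$ be its closure. By the commutation relations, the closed span of the vectors $c_{k_1}^*\cdots c_{k_l}^*\Psi$ with $\Psi\in\cK_0$ is a copy of $\cF\otimes\cK$, where $\cF$ is the Fock space over $\ell^2$. This subspace reduces $L$, and we claim that it is all of $\cH$. Otherwise, take $\Psi\ne0$ in its orthogonal complement, with spectral support within $\tilde\xi_1/2$ of the bottom of the spectrum of $L$ on that complement. The vectors $c_k\Psi$ lie in the complement too, so they vanish. Then $\Psi\in\cK_0$, a contradiction. Therefore
\[
\cH=\cF\otimes\cK,\qquad L=\dG(\tilde\xi)\otimes1+1\otimes L_\cK .
\]
Here $L_\cK$ is the restriction of $L$ to $\cK$. It has the simple eigenvalue $0$ and no other spectrum below $\Lambda/2$.

All the fields act on the first factor. More precisely, on $\cD$,
\begin{equation}\label{eq:XB}
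X(B)=\sum_k\Big(\ell_B(\tilde z_k^+)\,\hat\alpha_k+\ell_B(\tilde z_k^-)\,\hat\beta_k\Big),\qquad B\in\gA_0 .
\end{equation}
To see this, let $z_B=iP^\perp Bu_0\in\cV$, so that $\ell_B=2\im\ps{\cdot,z_B}$. Let $z^{(l)}$ be the partial sums of the expansion of $z_B$ in the basis $\tilde z_k^\pm$. The coefficients in \eqref{eq:XB} are square-summable, and the partial sums of that series are $X(J_{z^{(l)}})$. By \eqref{eq:resp}, $L+sX(B')\ge-s^2\chi(B')/2$ for all $s\in\R$ and $B'\in\gA_0$. Hence, for normalized $\Psi\in\cD$,
\[
\big|\ps{X(B-J_{z^{(l)}})}_\Psi\big|^2\le2\chi(B-J_{z^{(l)}})\ps L_\Psi\le C\|z_B-z^{(l)}\|^2\ps L_\Psi\to0 .
\]
This proves \eqref{eq:XB}. We keep the notation $X(B)$ for the self-adjoint field operator on its right side.

\subsubsection*{Step 3. The limit of $H_N$}

On $\cQ(L)$ consider the form
\[
\bL=L+\frac12\sum_\nu\sigma_\nu X(A_\nu)^2=\mathbb B\otimes1+1\otimes L_\cK .
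\]
By \eqref{eq:XB} and \eqref{eq:qq}, $\mathbb B$ is, up to a finite constant, the second quantization of $\tilde q+\frac12\ell\cdot\sigma\ell=q$ in the normal coordinates $\alpha_k+i\beta_k$ of $\tilde q$. In these coordinates the pairing kernel has finite rank, so Proposition~\ref{pro:quad} applies. They preserve the symplectic form, so the symplectic eigenvalues are still the $\xi_k$. Thus $\mathbb B$ is unitarily equivalent to a constant plus $\dG(\xi)$, and $\bL$ is closed on $\cQ(L)$ with core $\cD$. By the choice of $\Lambda$,
\begin{equation}\label{eq:specL}
\lambda_l(\bL)-\lambda_1(\bL)=\lambda_l(\dG(\xi))\qquad\text{for }l\le j .
\end{equation}

We now show that $\mu_l:=\lim\big(\lambda_l(H_N)-E_N^0\big)$ equals $\lambda_l(\bL)$. Since $\ps{A'}_{u_0}=0$, the matrix elements of the last term in \eqref{eq:HN} between sequences of bounded energy tend to zero. Trial spaces in $\cD$ therefore give $\mu_l\le\lambda_l(\bL)$.

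Conversely, let $\Psi_N^{(l)}$ be orthonormal eigenvectors of $H_N$ for the eigenvalues $\lambda_l(H_N)$. By Lemma~\ref{le:coerc}, $\mu_l$ is finite and $\ps{L_N}_{\Psi_N^{(l)}}$ is bounded along $\cU$. So these sequences represent orthonormal vectors $\Psi^{(l)}\in\cQ(L)$. Let $\Psi'\in\cD$. By \eqref{eq:X2},
\[
\Psi\mapsto\lim\ps{X_N(A_\nu)^2\Psi_N',\Psi_N}
\]
is a bounded functional on $\cH$. It equals $\ps{X(A_\nu)\Psi',X(A_\nu)\Psi}$ for $\Psi\in\cD$, and hence for all $\Psi\in\cQ(L)$. We may thus pass to the limit in the eigenvalue equation, and we get $\ps{\Psi',\bL\Psi^{(l)}}=\mu_l\ps{\Psi',\Psi^{(l)}}$ in the form sense. So the $\Psi^{(l)}$ are orthonormal eigenvectors of $\bL$, and $\lambda_l(\bL)\le\mu_l$. With \eqref{eq:specL}, this proves $(i)$.

\subsubsection*{Step 4. Fluctuations}

By Step 3, the ground states of $H_N$ represent the unique ground state $\Psi^{(1)}$ of $\bL$. The field $X(f)$ is essentially self-adjoint on $\cD$, so $(X(f)\pm i)\cD$ is dense in $\cH$. Hence the resolvents $(X_N(f)\pm i)^{-1}$ induce $(X(f)\pm i)^{-1}$ on $\cH$. It follows that the law of $X_N(f)$ in $\Psi_N^{(1)}$ converges to the law of $X(f)$ in $\Psi^{(1)}$.

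The transformation which diagonalizes $\mathbb B$ sends its ground state to the vacuum, and it replaces $\tilde z_k^\pm$ by $z_k^\pm$ in \eqref{eq:XB}. The limiting law is therefore a centered Gaussian of variance $\frac14\sum_k\big(\ell_f(z_k^+)^2+\ell_f(z_k^-)^2\big)$. The second moments are bounded by Lemma~\ref{le:coerc}, so the mean of $X_N(f)$ tends to zero. This proves $(ii)$.\qed

\subsection{Proof of Theorem \ref{thm:energy}}

We return to Lebesgue measure and assume only (H3)--(H5). On $\cF_+$ let $\cN$ be the number operator and $\bK=\dG(T)+1$, with the form of $T$ restricted to $\gH_+$. We write $\widehat H_N=U_N(H_N-N\eH)U_N^*$. The function $w_2*|u_0|^2$ is bounded. Hence $P\otimes1$ is bounded on the form domain of $T_x+T_y+w$, and $hu_0=0$ holds in the form sense (if $w_2\ne0$, one first varies $u_0$ in bounded directions). In Steps 1--3 we suppose that $\|K_2\|_{-1}<\infty$.

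\subsubsection*{Step 1. The Bogoliubov Hamiltonian}

By (H4), $K_2$ extends uniquely to an element of the dual of $\gH_+^2\cap\cQ(T_x+T_y)$. For any $K$ in this dual, the symmetry of $\Phi_{n+2}$ gives
\[
|\ps{\Phi_{n+2},K\otimes\Phi_n'}|\le\|K\|_{-1}\Big(\frac2{n+2}\ps{\dG(T)}_{\Phi_{n+2}}\Big)^{1/2}\|\Phi_n'\| .
\]
Therefore
\begin{equation}\label{eq:pair}
\sum_n\sqrt{(n+1)(n+2)}\,|\ps{\Phi_{n+2},K\otimes\Phi_n'}|\le\sqrt2\,\|K\|_{-1}\|\bK^{1/2}\Phi\|\,\|(\cN+1)^{1/2}\Phi'\| .
\end{equation}
Testing $H_2$ on $u_0\otimes z+z\otimes u_0$ gives $cT-C\le h+K_1\le CT$ on $\gH_+$. We can find $K'\in\gH_+^2$ with $\|K_2-K'\|_{-1}$ as small as we like. It follows that $q(z)\ge c'\ps T_z-C\|z\|^2$. With (H3), we get $q(z)\ge2c''\ps T_z$ for some $c''>0$.

If $K'$ is close enough to $K_2$, Proposition~\ref{pro:quad} applies to the pair $(h+K_1-c''T,K')$. Using \eqref{eq:pair} for $K_2-K'$, we conclude that
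\begin{equation}\label{eq:HK}
c\,\bK-C\le\bH\le C\,\bK .
\end{equation}

\subsubsection*{Step 2. Bound on the truncated Fock space}

Inserting $P+P^\perp$ in each variable and using $hu_0=0$ gives the identity $\ps{\widehat H_N}_\Phi=\sum_{k=0}^4I_k$ of \cite[Section 4]{LNSS}. With $U=w*|u_0|^2$, its terms are
\begin{align*}
I_0&=\frac{\ps U_{u_0}}{2(N-1)}\ps{\cN(\cN-1)}_\Phi,\\
I_1&=-\frac2{N-1}\re\ps{a(P^\perp Uu_0)\Phi,\cN\sqrt{N-\cN}\,\Phi},\\
I_2&=\Big\langle\dG(h+K_1)-\dG(U+K_1)\frac{\cN-1}{N-1}\Big\rangle_\Phi\\
&\quad+\re\sum_n\frac{\sqrt{(n+1)(n+2)(N-n)(N-n-1)}}{N-1}\ps{\Phi_{n+2},K_2\otimes\Phi_n},\\
I_3[w]&=\frac2{N-1}\re\sum_nn\sqrt{(n+1)(N-n)}\,\ps{\Phi_{n+1},w_{12}\,u_0\otimes\Phi_n},\\
I_4[w]&=\frac1{2(N-1)}\sum_nn(n-1)\ps{w_{12}}_{\Phi_n}.
\end{align*}
Let $\Phi\in\cF_+^{\le M}$ with $1\le M\le N$. The vector $Uu_0$ lies in the dual of $\cQ(T)$, so $\|a(P^\perp Uu_0)\Phi\|\le C\|\bK^{1/2}\Phi\|$. With \eqref{eq:pair}, this gives
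\[
|I_0|+|I_1|+|I_2-\ps\bH_\Phi|\le C\sqrt{M/N}\,\ps\bK_\Phi .
\]

Given $\eps>0$, write $w=w'+v$ with $v=(w_2-\kappa)_+$ and $\kappa$ so large that $\|v*|u_0|^2\|_\infty\le\eps$. The form $w'$ is bounded on $\cQ(T_x+T_y)$. By symmetry, $\ps{T_1}_{\Phi_n}\le n^{-1}\ps\bK_{\Phi_n}$. Hence
\[
|I_3[w']|+|I_4[w']|\le C_\eps\sqrt{M/N}\,\ps\bK_\Phi .
\]
As $v\ge0$, we have $|\ps{\Phi_{n+1},v_{12}\,u_0\otimes\Phi_n}|^2\le\eps\ps{v_{12}}_{\Phi_{n+1}}\|\Phi_n\|^2$, and therefore $|I_3[v]|\le I_4[v]+2\eps\ps\cN_\Phi$. Altogether, with $\eps'=2\eps+C_\eps\sqrt{M/N}$,
\begin{equation}\label{eq:trunc}
-\eps'\ps\bK_\Phi\le\ps{\widehat H_N}_\Phi-\ps\bH_\Phi\le\eps'\ps\bK_\Phi+2I_4[v].
\end{equation}

\subsubsection*{Step 3. Eigenvalues and eigenvectors}

Finite sums of symmetrized products of functions in $\cV$, taken bounded if $w_2\ne0$, form a core for $\bK$. On such vectors $I_4[v]=O(1/N)$. So \eqref{eq:HK} and \eqref{eq:trunc} give $\limsup\lambda_j(\widehat H_N)\le\lambda_j(\bH)$.

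For the lower bound we use the localization formula \cite[Proposition 6.1]{LNSS}. Take smooth $f,g$ with $f^2+g^2=1$, $f=1$ on $[0,1/2]$ and $f=0$ on $[1,\infty)$, and put $f_M=f(\cN/M)$, $g_M=g(\cN/M)$. If a non-negative form $\cO$ changes $\cN$ by at most $2$, then $\pm(\cO-f_M\cO f_M-g_M\cO g_M)$ is at most $CM^{-2}$ times the diagonal part of $\cO$. We take $\cO=\widehat H_N+CN$. Its diagonal part is the average of $e^{-i\vartheta\cN}\cO e^{i\vartheta\cN}$ over $\vartheta$. This is at most $C\cO$, because $(e^{i\vartheta P^\perp})^{\otimes2}$ is bounded on $\cQ(H_2)$. Thus
\begin{equation}\label{eq:IMS}
\widehat H_N\ge f_M\widehat H_Nf_M+\lambda_1(\widehat H_N)\,g_M^2-CM^{-2}(\widehat H_N+CN).
\end{equation}

Fix $R>0$ and consider normalized $\Phi$ with $\ps{\widehat H_N}_\Phi\le\lambda_1(\widehat H_N)+R$. By (H5) we can choose $\sqrt N\ll M\ll N$ such that $\|g_M\Phi\|\to0$, uniformly in $\Phi$. Then \eqref{eq:HK}, \eqref{eq:trunc} and \eqref{eq:IMS} give $\lambda_1(\widehat H_N)\|f_M\Phi\|^2\ge-C$, so $\lambda_1(\widehat H_N)$ is bounded. With this information, the same inequalities yield
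\[
\ps\bH_{f_M\Phi}\le\ps{\widehat H_N}_\Phi+o(1),\qquad\|f_M\Phi-\Phi\|=o(1),
\]
again uniformly. For large $R$, this applies on the unit sphere of an almost optimal $j$-dimensional space for $\lambda_j(\widehat H_N)$. By the min-max principle, $\liminf\lambda_j(\widehat H_N)\ge\lambda_j(\bH)$.

Suppose that $\lambda_j(\bH)<\inf\sigma_{\rm ess}(\bH)$. Then $\lambda_{j'}(\bH)>\lambda_j(\bH)$ for some $j'$, so for large $N$ the first $j$ min-max values of $\widehat H_N$ are eigenvalues. Let $\Phi_N^{(l)}$, $l\le j$, be orthonormal eigenvectors. The vectors $f_M\Phi_N^{(l)}$ are asymptotically orthonormal, and their $\bH$-energies are at most $\lambda_l(\bH)+o(1)$. By the min-max principle the sum of these energies is at least $\sum_{l\le j}\lambda_l(\bH)-o(1)$, so each converges to $\lambda_l(\bH)$. By \cite[Lemma 7.1]{LNSS}, such vectors converge along a subsequence to eigenvectors of $\bH$. This proves $(i)$.

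\subsubsection*{Step 4. Divergence}

Let $\psi\in\gH_+^2\cap\cQ(H_2)$ with $\ps{T_x+T_y}_\psi\le1$, and take $\Phi=1\oplus0\oplus\psi$, so that $1\le\|\Phi\|^2\le2$. The identity of Step 2 does not require $\|K_2\|_{-1}<\infty$, and it gives
\[
\lim_{N\to\infty}\ps{\widehat H_N}_\Phi=\ps{\dG(h+K_1)}_\psi+\sqrt2\re\ps{\psi,K_2}\le C+\sqrt2\re\ps{\psi,K_2}.
\]
If $\|K_2\|_{-1}=\infty$, the right side can be made arbitrarily negative. This proves $(ii)$.\qed

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{A parallel algorithmic version of the local lemma}, Random Structures Algorithms 2 (1991), 367--378.

\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, \emph{Bogoliubov theory in the Gross--Pitaevskii limit}, Acta Math. 222 (2019), 219--335.

\bibitem{Bog} N. N. Bogoliubov, \emph{On the theory of superfluidity}, J. Phys. (USSR) 11 (1947), 23--32.

\bibitem{BogJr} N. N. Bogolubov, Jr., \emph{On model dynamical systems in statistical mechanics}, Physica 32 (1966), 933--944.

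\bibitem{BPS} L. Bo{\ss}mann, S. Petrat and R. Seiringer, \emph{Asymptotic expansion of low-energy excitations for weakly interacting bosons}, Forum Math. Sigma 9 (2021), e28.

\bibitem{BSS} C. Brennecke, B. Schlein and S. Schraven, \emph{Bogoliubov theory for trapped bosons in the Gross--Pitaevskii regime}, Ann. Henri Poincar\'e 23 (2022), 1583--1658.

\bibitem{BS} M. Brooks and R. Seiringer, \emph{Validity of Bogoliubov's approximation for translation-invariant Bose gases}, Probab. Math. Phys. 3 (2022), 939--1000.

\bibitem{DN} J. Derezi\'nski and M. Napi\'orkowski, \emph{Excitation spectrum of interacting bosons in the mean-field infinite-volume limit}, Ann. Henri Poincar\'e 15 (2014), 2409--2439.

\bibitem{GVV} D. Goderis, A. Verbeure and P. Vets, \emph{Dynamics of fluctuations for quantum lattice systems}, Comm. Math. Phys. 128 (1990), 533--549.

\bibitem{GS} P. Grech and R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons in a trap}, Comm. Math. Phys. 322 (2013), 559--591.

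\bibitem{Kato} T. Kato, \emph{Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups}, in Topics in Functional Analysis, Academic Press, 1978, 185--195.

\bibitem{KT} T. Kennedy and H. Tasaki, \emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin chains}, Comm. Math. Phys. 147 (1992), 431--484.

\bibitem{KP} R. Koteck\'y and D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986), 491--498.

\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, \emph{Derivation of Hartree's theory for generic mean-field Bose systems}, Adv. Math. 254 (2014), 570--621.

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015), 413--471; arXiv:1211.2778.

\bibitem{NNS} P. T. Nam, M. Napi\'orkowski and J. P. Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. 270 (2016), 4340--4368.

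\bibitem{NS} P. T. Nam and R. Seiringer, \emph{Collective excitations of Bose gases in the mean-field regime}, Arch. Ration. Mech. Anal. 215 (2015), 381--417.

\bibitem{NT} P. T. Nam and A. Triay, \emph{Bogoliubov excitation spectrum of trapped Bose gases in the Gross--Pitaevskii regime}, J. Math. Pures Appl. 176 (2023), 18--101.

\bibitem{Pen} O. Penrose, \emph{Convergence of fugacity expansions for classical systems}, in Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

\bibitem{RT} L. Reichmann and A. Triay, \emph{On the spherical symmetry and finite-range assumptions of the interaction potential in the low energy study of dilute Bose gases}, arXiv:2607.00859.

\bibitem{Sei} R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons}, Comm. Math. Phys. 306 (2011), 565--578.

\bibitem{Yar} D. A. Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems}, Comm. Math. Phys. 261 (2006), 799--819.

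\end{thebibliography}

\end{document}
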